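\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
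\newtheorem*{remark}{Remark}

\begin{document}

\title{A Frobenius Jacobian and Blackbox Identity Testing in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jacobian determinant certifies that polynomials stay algebraically independent when variables
are fixed. Beecken, Mittmann and Saxena used it to test $C(f_1,\ldots,f_m)$ for zeroness, for
sparse $n$-variate $f_i$ of degree $\delta$ and transcendence degree $r$, in time polynomial to
the power $r$. Their test needs the characteristic to be zero or above $\delta^r$. We construct a
substitute for the Jacobian determinant in every characteristic $p$. It obeys the classical degree
bound $r\delta$, however inseparable the $f_i$ are. We obtain the following blackbox tests, where
$d$ is the degree of the circuit and $\ell$ the sparsity of the $f_i$.
\begin{enumerate}
\item Over every field, a test in time $\poly\bigl(d\binom{n+\delta}{\delta}\bigr)^r$. This removes
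the hypothesis on the characteristic for dense or bounded-degree inputs, and lowers the exponent of
$n$ in their field-independent test from $O(r\delta^{r+1})$ to $O(r\delta)$.
\item For fixed $p$ and inputs of individual degree $\Delta$, a test in time
$\poly(nd\delta)^r\cdot(2\ell)^{O(r\log 2r\Delta)}$, for every $r$.
\item A test in time $\poly(nd\ell\delta)^r$ whenever $p$ exceeds the individual degree of the
circuit, and over every field when that degree is bounded.
\end{enumerate}
Whether the exponent $O(r)$ can be achieved in all cases remains open.
\end{abstract}

\section{Introduction}

In polynomial identity testing (PIT) one has to decide whether an arithmetic circuit computes the
zero polynomial. Evaluation at a random point solves the problem, and a deterministic solution
would imply circuit lower bounds \cite{KI04}. A {\em blackbox} test may only evaluate the circuit.
It amounts to a {\em hitting set}, that is, a list of points on which no nonzero circuit of the
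class vanishes identically.

Beecken, Mittmann and Saxena \cite{BMS11} brought algebraic independence into this subject. They
considered circuits $C':=C(f_1,\ldots,f_m)$ of degree $d$, where $C$ is arbitrary and the $f_i$
are $\ell$-sparse $n$-variate polynomials of degree $\delta$ and transcendence degree ($\trdeg$)
$r$. They gave a hitting set of size $\poly(nd\ell\delta)^r$, provided that the characteristic is
zero or larger than $\delta^r$. The exponent $r$ is necessary, because the class contains all
$r$-variate polynomials of degree $d$. Their tool is a {\em faithful} homomorphism: a reduction of
the number of variables that keeps the $\trdeg$. The method was extended to many other models in
\cite{ASSS16}. The rank conjecture for depth-$4$ circuits that is posed in \cite{BMS11} has seen
recent progress in characteristic zero \cite{GOS25,GOSSS26}; it is not our topic here.

The hypothesis on the characteristic comes from the Jacobian criterion. In characteristic $p$ the
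polynomials $x_1x_2$ and $x_1x_2^{p+1}$ are independent, yet their Jacobian determinant is zero.
The substitutes for the criterion have been expensive. Annihilating polynomials give a test in
time $\poly(dr\delta n)^{r\delta^{r+1}}$ \cite[Theorem 19]{BMS11}, and the authors ask whether
larger $\delta$ can be handled. The Witt-Jacobian criterion of Mittmann, Saxena and Scheiblechner
\cite{MSS14} gives a hitting set whose size is exponential in $\ell$. Pandey, Saxena and Sinhababu
\cite{PSS18} gave a criterion that uses Taylor expansions up to the {\em inseparable degree}. From
it, Chatterjee and Saptharishi \cite{CS23} obtained faithful homomorphisms in polynomial time when
both $r$ and the inseparable degree are constant. The inseparable degree, however, can be as large
as $\delta^r$. We show that it need not enter the running time at all.

\subsection{Our main results}\label{sec:results}

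Throughout, the field has characteristic $p>0$. The polynomials $f_1,\ldots,f_m$ have $n$
variables, sparsity at most $\ell$, degree at most $\delta$, individual degree at most $\Delta$ and
$\trdeg$ at most $r$. The circuit $C'=C(f_1,\ldots,f_m)$ has degree at most $d$. All these
parameters are positive integers. As in \cite{BMS11}, queries may lie in an algebraic extension,
and we count field operations. Put
\begin{equation}\label{eq:N}
N:=\min\Bigl\{\tbinom{n+\delta}{\delta}^{r},\;\;
(\ell+1)^{r(p-1)\lceil\log_p(r\Delta+1)\rceil},\;\;
(\ell+1)^{r\lceil 5r\Delta^2\ln 2n\rceil}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main1}
In every characteristic $p>0$ there is a blackbox test for $C'=0$ that runs in time
$\poly(nd)^r\cdot\poly(\delta N)$.
\end{theorem}

The first term of $N$ equals $\ell^r$ for dense inputs, and it is $n^{O(r)}$ for bounded $\delta$.
In these cases the bound of \cite{BMS11} therefore holds over every field. The second term shows
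that for fixed $p$ the exponent loses only a factor $\log 2r\Delta$. For multilinear inputs over
$\F_2$ the exponent is $O(r\log 2r)$, and for arbitrary inputs the time is quasi-polynomial up to
polylogarithmic $r$. The third term does not depend on $p$, and it is quasi-polynomial for
polylogarithmic $r$ and $\Delta$.

Our second result puts no restriction on the degrees of the inputs. It replaces the threshold
$\delta^r$ by the individual degree of the polynomial being tested.

\begin{theorem}\label{thm:main2}
Let $C'$ have individual degree at most $d_0\ge1$. There are blackbox tests for $C'=0$ with the
following running times.
\begin{enumerate}
\item[(a)] $\poly(nd\ell\delta)^{r}$ if $p>d_0$, and $\poly(nd\ell\delta)^{r+d/p}$ for every $p$.
\item[(b)] $\poly(nd\ell\delta)^{r(p-1)\lceil\log_p(d_0+1)\rceil}$ for every $p$.
\end{enumerate}
In particular, the exponent is $O(rd_0)$ over every field.
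\end{theorem}

\paragraph{A certificate of faithfulness}
For $I\subseteq[n]$ and a point $a$, let $\Phi_{I,a}$ substitute $a_j$ for $x_j$ for all
$j\notin I$. In characteristic zero this map is faithful as soon as a suitable Jacobian minor is
nonzero at $a$. Theorem \ref{thm:main1} rests on the following analogue.

\begin{theorem}\label{thm:main3}
Let $f_1,\ldots,f_r$ be algebraically independent over an algebraically closed field of
characteristic $p$. There are an $r$-subset $I\subseteq[n]$ and nonzero polynomials
$J_1,\ldots,J_r$, each of degree at most $r\delta$ and sparsity at most $N$, such that $\Phi_{I,a}$
is faithful to $\{f_1,\ldots,f_r\}$ whenever $J_1(a)\cdots J_r(a)\ne0$.
\end{theorem}

The corresponding polynomials in \cite[Lemma 15]{BMS11} have degree bound $\delta^{r+1}$. We do not
reach the exponent $O(r)$ for all parameters; Sect.~\ref{sec:conclusion} describes what is left.

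\subsection{Organization and our approach}

Let $q$ be a power of $p$. The $f_i$ are algebraic over the field of rational functions in
$x_1^q,\ldots,x_n^q$. We differentiate their minimal equations with respect to the $x_j^q$ and
call the result the {\em Frobenius Jacobian}. For some $q$ it has full rank
(Sect.~\ref{sec:criterion}). Its minors $D$ look useless for PIT: they involve the coefficients of
minimal polynomials, and $q$ may be exponential in $r$.

Two observations make them useful. First, up to a fixed factor, the high powers $D^t$ occur as
coefficients in an explicit product of differences of the $f_i$ (Sect.~\ref{sec:powers}). So we
can describe their monomials. Second, the first minor that vanishes under $\Phi_{I,a}$ does so in
a strong sense: it lies in the $q$-th Frobenius power of the kernel (Sect.~\ref{sec:faithful}).
This lets us divide all exponents of $D^t$ by $tq$. As $t\to\infty$, the fixed factor and the
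dependence on $q$ both disappear (Sect.~\ref{sec:count}). The hitting sets are assembled in
Sect.~\ref{sec:hitting}. Proofs that are only sketched in the text are given in full in the
appendix.

Several ingredients are borrowed. Products of $(q-1)$-th powers and ideals of $q$-th roots are
standard in the theory of $F$-singularities \cite{Fed83,BlMS08}, and such a product also occurs in
the Witt-Jacobian polynomial \cite{MSS14}. Differences $f_i(\x')-f_i(\x)$ are the basis of
\cite{PSS18}. The determinant identity \eqref{eq:glynn} is due to Glynn \cite{Gly98} for $t=p$.
Counting lattice points by approximate Carath\'eodory is an idea of Bhargava, Saraf and Volkovich
\cite{BSV20}.

\section{Preliminaries: Frobenius, derivations \& sparse PIT}\label{sec:prelim}

Passing to the algebraic closure changes neither the $\trdeg$ nor the zeroness of $C'$. So let $K$
be algebraically closed of characteristic $p$, and let $L:=K(\x)$. The letters $q$ and $t$ denote
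powers of $p$, possibly $1$. For a ring $R$ we write $R^q$ for its subring of $q$-th powers. Thus
$L^q=K(\X)$, where $X_j:=x_j^q$. The set of exponent vectors of a polynomial $G$ is $\supp G$.

\subsection{Components and specialization}

Every $G\in K[\x]$ has a unique expansion $G=\sum_\beta\x^\beta G_\beta^{\,q}$ with
$\beta\in\{0,\ldots,q-1\}^n$ and $G_\beta\in K[\x]$. We call the $G_\beta$ the
{\em $q$-components} of $G$. Note that $u\in\supp G_\beta$ iff $qu+\beta\in\supp G$.

Given $I\subseteq[n]$ and $a\in K^n$, let $\cO$ be the localization of $K[\x]$ at
$\ker\Phi_{I,a}$, and let $\fm$ be its maximal ideal. Then $\Phi_{I,a}$ extends to a map
$g\mapsto\bar g$ from $\cO$ onto $\ol L:=K(x_j\mid j\in I)$, with kernel $\fm$. If $G(a)\neq0$ then
$\ol G\ne0$. Let $\fm^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\fm$.
The ring $\cO$ is free over $\cO^q$ with basis $\{\x^\beta\}$. Hence, for $G\in K[\x]$,
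\begin{equation}\label{eq:comp}
G\in\fm^{[q]}\iff\text{every $q$-component of $G$ lies in $\fm$.}
\end{equation}

\begin{lemma}[Specializing a span]\label{lem:span}
Let $w_1,\ldots,w_s\in K[\x]$ be such that $\bar w_1,\ldots,\bar w_s$ are linearly independent over
$\ol L^{\,q}$. Let $G=\sum_ic_iw_i$ lie in $\cO$, where $c_i\in L^q$. Then all $c_i$ lie in
$\cO^q$. If moreover $\ol G=0$, then $G\in\fm^{[q]}$.
\end{lemma}
\begin{proof}
The local ring $\cO^q$ has residue field $\ol L^{\,q}$. Over this field the $w_i$ are independent
in $\cO/\fm^{[q]}$, since they are independent in its quotient $\ol L$. By Nakayama's lemma they
extend to a basis of the free $\cO^q$-module $\cO$. This is also a basis of $L$ over $L^q$, so
$c_i\in\cO^q$. If $\ol G=0$ then every $\bar c_i$ is zero. So every $c_i$ is the $q$-th power of an
element of $\fm$.
\end{proof}

\subsection{Derivations}

We use three standard facts; see \cite[\S26]{Mat89} and \cite[Chap.~VIII]{Lan02}. Here $E$ is a
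finitely generated field over $K$.
\begin{enumerate}
\item[(F1)] If $K\subseteq F\subseteq E$ is a subfield, then
$\dim_E\Der_FE=\log_p[E:E^pF]\ge\trdeg(E/F)$.
\item[(F2)] $[E:E^q]=q^{\trdeg(E/K)}$.
\item[(F3)] Elements $u_1,\ldots,u_k\in E$ have linearly independent differentials iff
$[E^p(u_1,\ldots,u_k):E^p]=p^k$.
\end{enumerate}

\begin{lemma}[Triangular equations]\label{lem:tri}
Let $M\supseteq K$ be a field with derivations $\partial_1,\ldots,\partial_k$, acting on $M[\y]$
through the coefficients. Let $u_1,\ldots,u_k$ be elements of an extension field such that
$u_i^{q_i}=P_i(u_1,\ldots,u_{i-1})$, where $q_i$ is a power of $p$ and
$P_i\in M[y_1,\ldots,y_{i-1}]$. If the matrix $\bigl((\partial_jP_i)(\boldsymbol u)\bigr)_{i,j\le k}$
is nonsingular, then the monomials $\boldsymbol u^\alpha$ with $0\le\alpha_i<q_i$ are linearly
independent over $M$.
\end{lemma}
\begin{proof}[Proof sketch]
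Otherwise some equation is a $p$-th power modulo the earlier ones, and its row depends on the
earlier rows. See Appendix \ref{app:prelim}.
\end{proof}

\subsection{Two tools from PIT}

\begin{theorem}[{\cite[Theorem 12]{BMS11}}]\label{thm:bms}
Let $\varphi$ be a $K$-algebra homomorphism from $K[\x]$ to a polynomial ring. If $\varphi$ is
{\em faithful} to $\{f_1,\ldots,f_m\}$, that is,
$\trdeg\{\varphi(f_i)\}_i=\trdeg\{f_i\}_i$, then $\varphi$ is injective on $K[f_1,\ldots,f_m]$.
\end{theorem}

The next lemma is well known (cf.\ \cite{KS01,BMS11}). Appendix \ref{app:prelim} has a proof.

\begin{lemma}[Sparse PIT]\label{lem:sparse}
In time $\poly(k,n,S,D)$ one can construct a set $\cA(k,S,D)\subset\ol{\F}_p^{\,n}$ with the
following property. For any $k$ nonzero polynomials in $K[\x]$ of sparsity at most $S$ and degree
at most $D$, the set contains a point at which none of them vanishes.
\end{lemma}

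\section{The Frobenius Jacobian}\label{sec:jac}

\subsection{A criterion (arbitrary positive characteristic)}\label{sec:criterion}

Fix $q$ and $f_1,\ldots,f_m\in K[\x]$. Since $f_i^q\in L^q$, the degree
\[
q_i:=[L^q(f_1,\ldots,f_i):L^q(f_1,\ldots,f_{i-1})]
\]
is a power of $p$ that is at most $q$. It is the least power of $p$ for which $f_i^{q_i}$ lies in
the smaller field. The {\em standard monomials} $\f^\alpha$, $0\le\alpha_i<q_i$, form a basis of
$L^q(\f)$ over $L^q$. So there is a unique $P_i\in K(\X)[y_1,\ldots,y_{i-1}]$, of degree less than
$q_l$ in each $y_l$, with
\begin{equation}\label{eq:rel}
f_i^{q_i}=P_i(f_1,\ldots,f_{i-1}).
\end{equation}

\begin{defn}
The {\em Frobenius Jacobian} of level $q$ is the $m\times n$ matrix
\[
\cJ_q(\f):=\Bigl(X_j\,\frac{\partial P_i}{\partial X_j}(f_1,\ldots,f_{i-1})\Bigr)_{i,j}.
\]
\end{defn}

Its first $k$ rows form $\cJ_q(f_1,\ldots,f_k)$. At level $1$ it is the classical Jacobian with the
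$j$-th column scaled by $x_j$. For $f_1=x_1x_2$, $f_2=x_1x_2^{p+1}$ and $q=p$ we have $P_1=X_1X_2$
and $P_2=X_2y_1$, so the determinant is $X_1X_2^2f_1\ne0$.

The next theorem is a matrix form of the classical fact that $L^q(\f)$ is separable over $K(\f)$
for large $q$.

\begin{theorem}[Frobenius Jacobian criterion]\label{thm:crit}
For every $q$ we have $\rk\cJ_q(\f)\le\trdeg\{f_1,\ldots,f_m\}$. Conversely, let $f_1,\ldots,f_r$
be algebraically independent. Complete them by a set $\x'$ of variables to a transcendence basis of
$L$, and let $T$ be the inseparable degree of $L/K(\f,\x')$. Then $\rk\cJ_q(\f)=r$ for some
$q\le T$.
\end{theorem}
\begin{proof}[Proof sketch]
Counting derivations shows that $[L^q(\f):L^q]$ is multiplied by $p^{\rk\cJ_q}$ when $q$ is
replaced by $pq$. For independent polynomials this degree is at least $q^r/T$. See Appendix
\ref{app:jac}.
\end{proof}

\subsection{Powers of the minors}\label{sec:powers}

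Fix also $I\subseteq[n]$, and take new variables $\eps_j$ for $j\in I$. Let
$\sigma:L\to L[[\boldsymbol\eps]]$ be the $K$-algebra homomorphism that sends $x_j$ to
$x_j(1+\eps_j)$ for $j\in I$ and fixes the other variables. Define
\[
g_i:=\sigma(f_i)-f_i,\qquad W_t:=\prod_{i=1}^m g_i^{\,tq_i-1},\qquad
\fb_t:=\langle\eps_j^{tq}\mid j\in I\rangle .
\]
Every monomial in $\x$ that occurs in $g_i$ also occurs in $f_i$. For any $h$,
\begin{equation}\label{eq:digits}
g_i^{\,p^h-1}=\prod_{j=0}^{h-1}\bigl(g_i^{\,p^j}\bigr)^{p-1},
\end{equation}
and raising to the power $p^j$ multiplies all exponent vectors by $p^j$. So the monomials of $W_t$
are easy to describe.

\begin{lemma}[Products of differences]\label{lem:prod}\leavevmode
\begin{enumerate}
\item[(a)] There are $\mu_{ij}\in L[[\boldsymbol\eps]]$ with constant terms $\cJ_q(\f)_{ij}$ such
that $g_i^{q_i}\equiv\sum_{j\in I}\mu_{ij}\eps_j^q$ modulo $\langle g_1,\ldots,g_{i-1}\rangle$.
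\item[(b)] For $l\le i$ we have $g_l\cdot\prod_{h\le i}g_h^{\,tq_h-1}\in\fb_t$.
\item[(c)] If the standard monomials are linearly independent over $L^q(x_j\mid j\notin I)$, then
$W_1\notin\fb_1$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof sketch]
For (a), apply $\sigma$ to \eqref{eq:rel}. Part (b) follows by induction. For (c), identify
$L[[\boldsymbol\eps]]/\fb_1$ with a tensor square of $L$. See Appendix \ref{app:jac}.
\end{proof}

Now let $m=r$ and $A_i:=\supp f_i\cup\{0\}$. Let $B\subset\N^n$ be the set of all sums formed by
taking $p-1$ elements, with repetition, from each of $A_1,\ldots,A_r$. Then $0\in B$ and
$|B|\le(\ell+1)^{r(p-1)}$. We write $p^jB$ for the dilate $\{p^jb\mid b\in B\}$.

\begin{lemma}[Powers of a minor are sparse]\label{lem:power}
Suppose that the leading $k\times k$ minor $D$ of $\cJ_q(\f)$ is nonzero. Then there is a nonzero
$c\in K[\x]$ such that, for every $t$, the function $cD^{t-1}$ is a polynomial and
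\[
\supp(cD^{t-1})\subseteq B+pB+\cdots+p^{e-1}B,\qquad\text{where }p^e=tq .
\]
\end{lemma}
\begin{proof}[Proof sketch]
Take $I=[k]$ and the first $k$ polynomials. Lemma \ref{lem:prod} gives
$W_t\equiv W_1\det(\mu)^{t-1}\prod_j\eps_j^{q(t-1)}$ modulo $\fb_t$. Compare the coefficients of a
lowest monomial in $\boldsymbol\eps$. See Appendix \ref{app:jac}.
\end{proof}

\section{Faithful homomorphisms (proving Theorem \ref{thm:main3})}\label{sec:homs}

In this section $f_1,\ldots,f_r$ are algebraically independent. By Theorem \ref{thm:crit} we may
fix $q\le T$ such that $\cJ_q(\f)$ has rank $r$. After renumbering the variables, its leading
minors $D_1,\ldots,D_r$ are all nonzero. Put $I:=[r]$.

\subsection{Specializing the minors}\label{sec:faithful}

\begin{lemma}[$\Phi$ is faithful]\label{lem:faithful}
Let $a\in K^n$. If none of $D_1,\ldots,D_r$ lies in $\fm^{[q]}$, then $\Phi_{I,a}$ is faithful to
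$\{f_1,\ldots,f_r\}$.
\end{lemma}
\begin{proof}
We prove the following by induction on $k$. The coefficients of $P_1,\ldots,P_k$ lie in $\cO^q$,
the minor $D_k$ lies in $\cO\setminus\fm$, and the images of the standard monomials in
$f_1,\ldots,f_k$ are linearly independent over $\ol L^{\,q}$. For $k=0$, with $D_0:=1$, there is
nothing to prove.

Assume the claim for $k-1$. We use Lemma \ref{lem:span} twice, with the standard monomials in
$f_1,\ldots,f_{k-1}$ as the $w_i$. Applied to $G=f_k^{q_k}$, it shows that $P_k$ has coefficients
in $\cO^q$. This ring is a localization of $K[\X]$, so it is stable under $X_j\,\partial/\partial X_j$.
Therefore
\[
D_k\in\cO^q[f_1,\ldots,f_{k-1}].
\]
The point is that $f_k$ does not occur here. So Lemma \ref{lem:span} applies to $G=D_k$ as well.
Since $D_k\notin\fm^{[q]}$, it gives $\ol{D_k}\ne0$.

For $j\le r$, specialization commutes with $X_j\,\partial/\partial X_j$ on $\cO^q$. Hence the
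specialized equations \eqref{eq:rel} for $i\le k$ satisfy the hypothesis of Lemma \ref{lem:tri}
with $M=\ol L^{\,q}$; the determinant of their matrix is $\ol{D_k}$. That lemma completes the
induction.

It follows that $\bar f_1,\ldots,\bar f_r$ have the same degrees $q_i$ as $f_1,\ldots,f_r$, and
that their equations \eqref{eq:rel} are given by the $\ol{P_i}$. So their Frobenius Jacobian has
determinant $\ol{D_r}\ne0$. By Theorem \ref{thm:crit} they are algebraically independent.
\end{proof}

\subsection{Dividing the exponents}\label{sec:count}

The exponents of the certificates will lie in a translate of the compact set
\[
\cK:=\Bigl\{\sum_{h\ge1}p^{-h}b_h\;\Big|\;b_h\in B\Bigr\}\subseteq\conv A_1+\cdots+\conv A_r .
\]
The inclusion holds because $(p-1)\sum_{h\ge1}p^{-h}=1$. The polytope on the right also contains
the exponents of the minors of $\cJ_1$, that is, of the classical Jacobian.

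\begin{lemma}[Lattice points]\label{lem:count}
Let $U\subset\N^n$ and $v\in[0,1]^n$ satisfy $v+U\subseteq\cK$. Then every $u\in U$ has coordinate
sum at most $r\delta$, and $|U|\le N$.
\end{lemma}
\begin{proof}[Proof sketch]
A point of $U$ is determined by its first $\lceil\log_p(r\Delta+1)\rceil$ digits $b_h$. It is also
determined by a short average of points of the $A_i$ that approximates it. See Appendix
\ref{app:homs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Fix $k\le r$. Write $D_k=b/b'$ with $b,b'\in K[\x]$, and take $c$ from Lemma \ref{lem:power}. For
every $t$ consider the nonzero polynomial
\[
G_t:=b\cdot cD_k^{t-1}=b'c\cdot D_k^{t}.
\]
Choose a nonzero $tq$-component $J^{(t)}$ of $G_t$, with index $\beta_t$.

Suppose that $D_k\in\fm^{[q]}$ for some $a$. Then $D_k^t\in\fm^{[tq]}$, and so
$G_t\in\fm^{[tq]}$. By \eqref{eq:comp} we get $J^{(t)}\in\fm$, hence $J^{(t)}(a)=0$. By Lemma
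\ref{lem:faithful}, we may thus take any of the $J^{(t)}$ as $J_k$. It remains to find one that is
small.

Let $u\in\supp J^{(t)}$ and $p^e=tq$. By Lemma \ref{lem:power},
\[
p^eu+\beta_t=w+\sum_{j<e}p^jb_j\qquad\text{with }w\in\supp b,\ b_j\in B .
\]
Since $0\in B$, the point $\sum_{j<e}p^{j-e}b_j$ lies in $\cK$. So $u+\beta_t/p^e$ is within
distance $\deg(b)/p^e$ of $\cK$, and $b$ does not depend on $t$. In particular, all the supports
lie in one finite set. Pass to a sequence $t\to\infty$ along which $\supp J^{(t)}$ is a fixed set
$U$ and $\beta_t/p^e$ converges to some $v\in[0,1]^n$. As $\cK$ is closed, $v+U\subseteq\cK$. Let
$J_k$ be any member of this sequence, and apply Lemma \ref{lem:count}.
\end{proof}

\begin{remark}
One may also take $J_k:=cD_k^{p-1}$, since $D_k\in\fm^{[q]}$ forces this polynomial into $\fm$. By
Lemma \ref{lem:power} it has sparsity at most $(\ell+1)^{r(p-1)\log_p(pT)}$ and degree at most
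$pTr\delta$. If a bound $T$ on the inseparable degree is known, this gives the exponent
$O(rp\log_p(pT))$. For $T=1$ the classical Jacobian applies, and otherwise $p\le T$. So we recover
polynomial time for constant $r$ and $T$, which is the setting of \cite{CS23}.
\end{remark}

\section{Hitting sets (proving Theorems \ref{thm:main1} \& \ref{thm:main2})}\label{sec:hitting}

Fix $H\subset\ol{\F}_p$ of size $d+1$. For a set $\cA\subset K^n$ and $s\ge0$, let $\cH(\cA,s)$
consist of the points obtained from some $a\in\cA$ by replacing at most $s$ coordinates with
elements of $H$. It has at most $|\cA|\cdot(1+n(d+1))^s$ points. A nonzero polynomial of degree at
most $d$ does not vanish on all of $H^{I}$. Hence $\cH(\cA,s)$ hits $C'$ as soon as
$\Phi_{I,a}(C')\ne0$ for some $a\in\cA$ and $|I|\le s$.

\subsection{A hitting set (arbitrary degree of the circuit)}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
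We use $\cH(\cA,r)$ with $\cA:=\cA(r,N,r\delta)$. Let $C'\ne0$. If all $f_i$ are constant there is
nothing to show. Otherwise apply Theorem \ref{thm:main3} to a transcendence basis among the $f_i$.
It has at most $r$ elements, and $N$ is monotone in $r$. By Lemma \ref{lem:sparse}, some $a\in\cA$
is a nonzero of all the $J_k$. Then $\Phi_{I,a}$ is faithful to the basis, and hence to
$\{f_1,\ldots,f_m\}$. Theorem \ref{thm:bms} gives $\Phi_{I,a}(C')\ne0$.
\end{proof}

\subsection{A hitting set (small individual degree of the circuit)}

Here we do not ask for a faithful map. We only keep the standard monomials independent at a single
level $q$, and then apply Lemma \ref{lem:span} to $C'$ itself.

\begin{proof}[Proof of Theorem \ref{thm:main2}(a)]
Let $\rho\le r$ be the rank of the classical Jacobian $\cJ_1(f_1,\ldots,f_m)$. After renumbering,
its leading $\rho\times\rho$ minor $J$ is nonzero (with $J=1$ if $\rho=0$). It has sparsity at most
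$\ell^r$ and degree at most $r\delta$. By (F3), all $f_i$ lie in $L^p(f_1,\ldots,f_\rho)$. So $C'$
is an $L^p$-linear combination of the monomials $f_1^{\alpha_1}\cdots f_\rho^{\alpha_\rho}$ with
$0\le\alpha_i<p$.

Let $C'\ne0$, and let $G$ be a nonzero $p$-component of $C'$. It has degree at most $d/p$, and so
sparsity at most $(n+1)^{d/p}$. It is a constant if $p>d_0$. Lemma \ref{lem:sparse} supplies, in
the stated time, a set $\cA$ containing a point $a$ with $J(a)G(a)\ne0$. Put $I:=[\rho]$. Then
$\bar f_1,\ldots,\bar f_\rho$ have a nonzero Jacobian determinant. By (F3), the images of the above
monomials are linearly independent over $\ol L^{\,p}$. If $\Phi_{I,a}(C')$ were zero, Lemma
\ref{lem:span} would give $C'\in\fm^{[p]}$, and \eqref{eq:comp} would give $G(a)=0$. So
$\cH(\cA,r)$ hits $C'$.
\end{proof}

\begin{proof}[Proof sketch of Theorem \ref{thm:main2}(b)]
Take the least $q>d_0$, so that the $q$-components of $C'$ are constants. A nonzero coefficient of
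$W_1$ now plays the role of $J$. See Appendix \ref{app:hitting}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The Frobenius Jacobian gives certificates of faithfulness that satisfy, up to translation, the same
Newton polytope bound as the classical Jacobian. This is enough to remove the hypothesis on the
characteristic for dense inputs. For sparse inputs over a fixed characteristic, it costs a
logarithmic factor in the exponent.

The statement one would like is the bound $\poly(nd\ell\delta)^r$ with no hypothesis at all. We
have not proved it. The classical Jacobian has its exponents in the sumset $A_1+\cdots+A_r$, while
we only confine the exponents of $J_k$ to a translate of $\cK$. For fixed $p$ and large $\Delta$
our test is therefore quasi-polynomial, even for $r=2$. If $p$, $\Delta$ and $d/p$ are all
polynomially large and $p\le\delta^r$, our bounds are not even quasi-polynomial. A first case to
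settle is $f^k-g$ in characteristic $2$, where $f$ and $g$ are sparse and $k$ has many nonzero
binary digits. Does this class have explicit hitting sets of polynomial size?

\appendix

\section{Proofs for Sect.~\ref{sec:prelim}: Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:tri}]
Put $R_i:=y_i^{q_i}-P_i$. We show by induction that $u_i$ has degree $q_i$ over
$M_{i-1}:=M(u_1,\ldots,u_{i-1})$. Assume this for all smaller indices. The quotient of
$M[y_1,\ldots,y_{i-1}]$ by $R_1,\ldots,R_{i-1}$ has dimension at most $q_1\cdots q_{i-1}$, and it
maps onto $M_{i-1}$. So these polynomials generate all relations among $u_1,\ldots,u_{i-1}$ over
$M$.

The element $u_i$ is purely inseparable over $M_{i-1}$. If its degree were less than $q_i$, then
$u_i^{q_i/p}=Q(u_1,\ldots,u_{i-1})$ for some $Q\in M[y_1,\ldots,y_{i-1}]$. Then $P_i-Q^p$ is a
relation, say $P_i-Q^p=\sum_{l<i}S_lR_l$. Apply $\partial_j$, which kills $Q^p$, and evaluate at
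$\boldsymbol u$. Since $R_l(\boldsymbol u)=0$, we get
\[
(\partial_jP_i)(\boldsymbol u)=-\sum_{l<i}S_l(\boldsymbol u)\,(\partial_jP_l)(\boldsymbol u)
\qquad\text{for all }j .
\]
This contradicts the nonsingularity of the matrix.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Let $D\ge1$. The Kronecker map $u\mapsto\sum_ju_j(D+1)^{j-1}$ sends the exponent vectors of degree
at most $D$ to distinct integers below $(D+1)^n$. Fix one monomial in each of the $k$ polynomials.
Call a prime $\pi$ {\em bad} if, in one of the polynomials, the fixed monomial has the same image
modulo $\pi$ as another monomial. There are at most $s:=\lceil kSn\log_2(D+1)\rceil$ bad primes. So
one of the first $s+1$ primes, all of which are bounded by $\poly(s)$, is not bad.

For this prime substitute $x_j\mapsto z^{w_j}$, where $w_j:=(D+1)^{j-1}\bmod\pi$. Each of the
polynomials stays nonzero modulo $z^\pi-1$, and hence nonzero. Their product has degree at most
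$kD\pi$ in $z$. So it suffices to take the points $(z^{w_1},\ldots,z^{w_n})$, for each of the first
$s+1$ primes $\pi$ and for $kD\pi+1$ distinct values of $z$. If $\F_p$ has too few elements, a
large enough extension of polynomial size is found by exhaustive search.
\end{proof}

\section{Proofs for Sect.~\ref{sec:jac}: The Frobenius Jacobian}\label{app:jac}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Put $E:=L^q(\f)$ and $\nu(q):=[E:L^q]=\prod_iq_i$. Comparing dimensions shows that the polynomials
$y_i^{q_i}-P_i$ generate the kernel of the map $K(\X)[\y]\to E$, $\y\mapsto\f$. For each
$\xi\in E^n$ there is exactly one derivation $K(\X)[\y]\to E$ that kills $K$ and $\y$ and sends
$X_j$ to $X_j\xi_j$. It factors through $E$ iff it kills these generators, that is, iff
$\cJ_q\,\xi=0$. Therefore
\[
\dim_E\Der_{K(\f)}E=n-\rk\cJ_q .
\]
By (F1) the left side is at least $n-\trdeg\{f_1,\ldots,f_m\}$. This proves the first claim.

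We have $E^pK(\f)=L^{pq}(\f)$ and $[L^q:L^{pq}]=p^n$. So (F1) also gives
\[
p^{\,n-\rk\cJ_q}=[L^q(\f):L^{pq}(\f)]=\frac{p^n\,\nu(q)}{\nu(pq)},
\qquad\text{that is,}\qquad \nu(pq)=p^{\rk\cJ_q}\,\nu(q).
\]
Now let $f_1,\ldots,f_r$ be independent, so that $\x'$ consists of $n-r$ variables. The extension
$L/L^q(\f,\x')$ is purely inseparable, and its ground field contains $K(\f,\x')$. So its degree is
at most $T$. Hence
\[
q^n=[L:L^q(\f,\x')]\cdot[L^q(\f,\x'):L^q(\f)]\cdot\nu(q)\le T\,q^{n-r}\,\nu(q),
\]
which means $\nu(q)\ge q^r/T$ for all $q$. Note that $T$ is a power of $p$ and $\nu(1)=1$. If
$\rk\cJ_q\le r-1$ held for all $q\le T$, we would get $\nu(pT)\le(pT)^{r-1}<(pT)^r/T$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
(a) Let $P_i^\sigma$ be obtained by applying $\sigma$ to the coefficients of $P_i$. As $q_i$ is a
power of $p$, equation \eqref{eq:rel} gives
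\[
g_i^{q_i}=\sigma(f_i)^{q_i}-f_i^{q_i}
=P_i^\sigma(f_1+g_1,\ldots,f_{i-1}+g_{i-1})-P_i(f_1,\ldots,f_{i-1}).
\]
Modulo $\langle g_1,\ldots,g_{i-1}\rangle$ this equals $(P_i^\sigma-P_i)(f_1,\ldots,f_{i-1})$. On
$K(\X)$ the map $\sigma$ acts by $X_j\mapsto X_j(1+\eps_j^q)$ for $j\in I$. So the last expression
is a power series in the $\eps_j^q$ with no constant term, and the coefficient of $\eps_j^q$ is
$\cJ_q(\f)_{ij}$.

(b) Put $V_i:=\prod_{h\le i}g_h^{\,tq_h-1}$ and use induction on $i$. For $l<i$, the product
$g_lV_i$ is a multiple of $g_lV_{i-1}\in\fb_t$. Raising (a) to the power $t$ shows that
$g_i^{tq_i}\in\langle g_1,\ldots,g_{i-1}\rangle+\fb_t$. Hence $g_iV_i=g_i^{tq_i}V_{i-1}$ lies in
$\fb_t$ too.

(c) Put $M:=L^q(x_j\mid j\notin I)$. Modulo $\fb_1$, the map $\sigma$ is the identity on $M$. So
$u\otimes w\mapsto u\,\sigma(w)$ defines an $L$-algebra homomorphism
$L\otimes_ML\to L[[\boldsymbol\eps]]/\fb_1$. It is onto, because $\eps_j=x_j^{-1}\sigma(x_j)-1$.
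Both sides have dimension $q^{|I|}$ over $L$, so it is an isomorphism. The elements
$1\otimes\f^\alpha$, for standard $\alpha$, are linearly independent over $L$ by hypothesis. Hence
so are the $\sigma(\f^\alpha)$ modulo $\fb_1$. Finally, $W_1=\prod_i(\sigma(f_i)-f_i)^{q_i-1}$ is
an $L$-linear combination of them, in which $\sigma(\prod_if_i^{q_i-1})$ has coefficient $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:power}]
We need the following identity for a $k\times k$ matrix $\mu$ over a commutative $\F_p$-algebra:
\begin{equation}\label{eq:glynn}
\prod_{i=1}^k\Bigl(\sum_{j=1}^k\mu_{ij}z_j\Bigr)^{t-1}\equiv\det(\mu)^{t-1}(z_1\cdots z_k)^{t-1}
\pmod{\langle z_1^t,\ldots,z_k^t\rangle}.
\end{equation}
It is a polynomial identity in the $\mu_{ij}$, so it suffices to check it on $\mathrm{GL}_k(K)$.
Linear substitutions preserve the ideal, because $t$ is a power of $p$. So $\mathrm{GL}_k(K)$ acts
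on the top-degree part of the quotient, which is the line spanned by $(z_1\cdots z_k)^{t-1}$. The
resulting character is trivial on the commutator subgroup $\mathrm{SL}_k(K)$, and it equals
$\det^{t-1}$ on diagonal matrices. This proves \eqref{eq:glynn}.

Apply Lemma \ref{lem:prod} to $f_1,\ldots,f_k$ with $I=[k]$. Put
$\lambda_i:=\sum_j\mu_{ij}\eps_j^q$, and let $V_i$ be as in the previous proof. By (b), modulo
$\fb_t$ the product $V_{i-1}$ annihilates $\langle g_1,\ldots,g_{i-1}\rangle$. Together with (a)
this gives
\[
V_i=V_{i-1}\,g_i^{q_i-1}\,(g_i^{q_i})^{t-1}\equiv V_{i-1}\,g_i^{q_i-1}\,\lambda_i^{t-1}\pmod{\fb_t}.
\]
Iterating, and using \eqref{eq:glynn} with $z_j=\eps_j^q$, we obtain
\begin{equation}\label{eq:W}
W_t\equiv W_1\cdot\det(\mu)^{t-1}\cdot(\eps_1\cdots\eps_k)^{q(t-1)}\pmod{\fb_t}.
\end{equation}
The constant term of $\det(\mu)$ is $D$.

Next apply Lemma \ref{lem:tri} to the field $M=K(X_1,\ldots,X_k,x_{k+1},\ldots,x_n)$ and its
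derivations $X_j\,\partial/\partial X_j$, $j\le k$. Since $D\ne0$, the standard monomials in
$f_1,\ldots,f_k$ are independent over $M$. So $W_1\notin\fb_1$ by (c). Among the monomials
$\boldsymbol\eps^\gamma\notin\fb_1$ that occur in $W_1$, choose one of least degree. Let
$c\in K[\x]$ be its coefficient. No proper divisor of $\boldsymbol\eps^\gamma$ occurs in $W_1$.
Hence $\boldsymbol\eps^\gamma$ has coefficient $cD^{t-1}$ in $W_1\det(\mu)^{t-1}$.

The monomial $\boldsymbol\eps^\gamma(\eps_1\cdots\eps_k)^{q(t-1)}$ is not in $\fb_t$. By
\eqref{eq:W}, its coefficient in $W_t$ is $cD^{t-1}$, which is therefore a polynomial. Finally,
$tq_i\le p^e$ and $0\in A_i$ for all $i$. So \eqref{eq:digits} shows that every coefficient of
$W_t$ has its support in $B+pB+\cdots+p^{e-1}B$.
\end{proof}

\section{Proofs for Sect.~\ref{sec:homs}: Faithful homomorphisms}\label{app:homs}

\begin{proof}[Proof of Lemma \ref{lem:count}]
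Points of $\cK$ have coordinate sum at most $r\delta$, and $v\ge0$. So the same bound holds on $U$.
A monomial of degree at most $r\delta$ is a product of $r$ monomials of degree at most $\delta$.
Hence $|U|\le\binom{n+\delta}{\delta}^r$.

Put $h:=\lceil\log_p(r\Delta+1)\rceil$. For each $u\in U$ fix an expansion
$v+u=\sum_{i\ge1}p^{-i}b_i$. The coordinates of every $b_i$ lie in $[0,(p-1)r\Delta]$. So the
coordinates of the tail $\sum_{i>h}p^{-i}b_i$ lie in $[0,r\Delta p^{-h}]\subset[0,1)$. Two points of
$U$ with the same $b_1,\ldots,b_h$ thus differ by less than $1$ in each coordinate, and so they are
equal. This gives $|U|\le|B|^h\le(\ell+1)^{r(p-1)h}$.

Put $s:=\lceil5r\Delta^2\ln2n\rceil$. For $u\in U$ write $v+u=\sum_{i\le r}v_i$ with
$v_i\in\conv A_i$. Draw independent random points $\xi_{il}\in A_i$ with mean $v_i$, for $i\in[r]$
and $l\in[s]$, and put $\xi:=\frac1s\sum_{i,l}\xi_{il}$. Each coordinate of $\xi$ is a sum of $rs$
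independent variables with values in $[0,\Delta/s]$. By Hoeffding's inequality, it deviates from
its mean by $1/3$ or more with probability at most
\[
2\exp\bigl(-2s/(9r\Delta^2)\bigr)\le2(2n)^{-10/9}<1/n .
\]
So some value of $\xi$ is within $1/3$ of $v+u$ in every coordinate, and this value determines $u$.
There are at most $(\ell+1)^{rs}$ possible values of $\xi$.
\end{proof}

\section{Proofs for Sect.~\ref{sec:hitting}: Hitting sets}\label{app:hitting}

\begin{proof}[Proof of Theorem \ref{thm:main2}(b)]
Put $e:=\lceil\log_p(d_0+1)\rceil$ and $q:=p^e>d_0$. We use the notation of Sect.~\ref{sec:jac} for
all of $f_1,\ldots,f_m$, and put $E:=L^q(\f)$. By (F2),
\[
\textstyle\prod_iq_i=[E:L^q]\le[K(\f):K(\f)^q]\le q^r .
\]

First we choose $I$. Take a maximal set $\x'$ of variables with $[E(\x'):E]=q^{|\x'|}$, and let $I$
index the other variables. Then $[E(\x'):L^q(\x')]=[E:L^q]$, so the standard monomials stay
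independent over $L^q(\x')$. By maximality, $x_j^{q/p}\in E(\x')$ for each $j\in I$. These elements
generate an extension of $L^q(\x')$ of degree $p^{|I|}$. Hence $p^{|I|}\le q^r$, that is,
$|I|\le re$.

By Lemma \ref{lem:prod}(c), some monomial $\boldsymbol\eps^\gamma\notin\fb_1$ has a nonzero
coefficient $c\in K[\x]$ in $W_1$. By \eqref{eq:digits}, and since $\sum_i\log_pq_i\le re$, the
sparsity of $c$ is at most $\ell^{r(p-1)e}$. Its degree is at most $\delta\sum_i(q_i-1)\le\delta q^r$.
So $\cA:=\cA(1,\ell^{r(p-1)e},\delta q^r)$ contains a point $a$ with $c(a)\ne0$.

Let $\bar q_i$ and $\bar g_i$ be defined for $\bar f_1,\ldots,\bar f_m\in\ol L$ as $q_i$ and $g_i$
were for $f_1,\ldots,f_m$. Then $\bar g_i$ is the specialization of $g_i$. We claim that
$\bar q_i=q_i$ for all $i$. Assume this for all indices below $i$. By Lemma \ref{lem:span}, $P_i$
has coefficients in $\cO^q$. So \eqref{eq:rel} specializes, and $\bar q_i\le q_i$. If
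$\bar q_i<q_i$, then $\prod_{l\le m}\bar g_l^{\,q_l-1}$ is a multiple of
$\bar g_i\prod_{l\le i}\bar g_l^{\,\bar q_l-1}$. The latter lies in $\fb_1$, by Lemma
\ref{lem:prod}(b) applied in $\ol L$. This forces $\bar c=0$, a contradiction. The claim follows.

Thus the images of the standard monomials are independent over $\ol L^{\,q}$, and $C'$ lies in the
$L^q$-span of the standard monomials. If $\Phi_{I,a}(C')=0$, then Lemma \ref{lem:span} and
\eqref{eq:comp} show that all $q$-components of $C'$ lie in $\fm$. They are constants because
$d_0<q$, so $C'=0$. Hence $\cH(\cA,re)$ is a hitting set. Since $q\le2^{(p-1)e}$, it can be
constructed in the stated time.

For the last sentence of the theorem, use part (a) if $p>d_0$. If $p\le d_0$, then $e\ge2$ and
$(p-1)e\le2(p-1)(e-1)\le2p^{e-1}\le2d_0$.
\end{proof}

\end{document}
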